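\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}

\def\E{\mathbf{E}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\S{\mathbf{S}}
\def\Ra{\Rightarrow}
\def\e{\varepsilon}
\def\re{{\rm e}}
\def\rd{{\rm d}}
\def\nt{\nu_{n,\theta}}
\def\cG{\mathcal G}

\begin{document}

\title{Necessary and sufficient conditions for limit laws of additive functions with respect to the Ewens Sampling Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\footnotetext{{\it AMS} 2000 {\it subject classification.} Primary 60C05; secondary 60F05, 11K65. \break {\it Key words and phrases}. Random permutation, additive function, weak convergence, Lindeberg condition, Tur\'an--Kubilius inequality, Erd\H os--Kac theorem.}

\begin{abstract}
We give necessary and sufficient conditions for a linear statistic of the cycle counts of an Ewens permutation to have a prescribed limit law. The coefficients, the centring and the norming are arbitrary. For the normal law we prove a dichotomy: either the Lindeberg--Feller conditions hold once a linear term is removed, or the norming is at least $n^{1/2-o(1)}$. Both results are also proved for additive arithmetic functions. In particular, Shapiro's conjecture that the Lindeberg condition is necessary in the Erd\H os--Kac theorem holds for normings below $(\log x)^{1/2-\e}$. The exponent $1/2$ is best possible.
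\end{abstract}

\section{Introduction and results}

We determine when a linear statistic of a random permutation has a limit law after centring and scaling. The difficulty comes from the long cycles, which are dependent and need not be negligible. We keep track of them by giving the L\'evy--Khintchine measure a second coordinate, the length of the cycle.

For $\sigma$ in the symmetric group $\S_n$, let $k_j(\sigma)$ count the cycles of length $j$ and let $w(\sigma)$ count all cycles. Fix $\theta>0$ and put $\Theta(m)=[x^m](1-x)^{-\theta}$. The Ewens probability is
\[
\nt(\{\sigma\})=\theta^{w(\sigma)}/\big(n!\,\Theta(n)\big),
\]
and $\E_n$ is the corresponding expectation. A real sequence $a_j$ defines the additive function $h(\sigma)=\sum_j a_jk_j(\sigma)$. The problem is to find necessary and sufficient conditions for the weak convergence of
\begin{equation}
\nt\big(h(\sigma)-\alpha(n)\leq x\beta(n)\big),
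\label{Lthm}
\end{equation}
where $\alpha(n)\in\R$ and $\beta(n)>0$. It is recorded as open by Bak\v sajeva and Manstavi\v cius \cite{BaM}, and by Baron\.enas, Manstavi\v cius and \v Sapokait\.e \cite{BMS}, who relate it to their sharp variance inequality.

To a real array $b_{nj}$, $j\geq1$, attach a measure on $[0,\infty)\times\R$ and a number:
\[
K_n=\theta\sum_{j\geq1}\frac1j\,\frac{b_{nj}^2}{1+b_{nj}^2}\,\delta_{(j/n,\,b_{nj})},\qquad
A_n=\theta\sum_{j\leq n}\frac1j\,\frac{b_{nj}}{1+b_{nj}^2}.
\]
Points of the half-plane are written $(v,y)$. The relation $K_n\Ra K$ means convergence of the integrals of all bounded continuous functions which vanish for large $v$. We call $K_n$ \textit{tight} if, for every $U$,
\[
K_n([0,U]\times\R)=O(1),\qquad \lim_{R\to\infty}\limsup_{n\to\infty}K_n\big([0,U]\times\{|y|>R\}\big)=0.
\]
This is equivalent to relative compactness. As shown in Section 2, every limit has the form
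\begin{equation}
K(\rd v,\rd y)=\delta_0(\rd v)K_0(\rd y)+\theta\,\frac{y^2}{1+y^2}\,\mu_v(\rd y)\frac{\rd v}{v},
\label{Kform}
\end{equation}
where the $\mu_v$, $v>0$, are probability measures. Here $K_0$ describes the cycles of length $o(n)$, and $\mu_v$ is the distribution of $b_{nj}$ for $j$ near $vn$. Let $\widehat\mu_v$ be the characteristic function of $\mu_v$ and $\bar\mu(v)=\int y(1+y^2)^{-1}\mu_v(\rd y)$. For $z>0$ and $t\in\R$, set
\begin{align*}
\Psi_K(z,t)&=\int \re^{-zv}\Big(\re^{ity}-1-\frac{ity}{1+y^2}\Big)\frac{1+y^2}{y^2}\,K(\rd v,\rd y)\\
&\quad+it\theta\int_0^\infty\big(\re^{-zv}-\mathbf 1\{v\leq1\}\big)\bar\mu(v)\frac{\rd v}{v},
\end{align*}
the first integrand being defined at $y=0$ by continuity.

For the distributions (\ref{Lthm}), we form $K_n$ and $A_n$ from
\begin{equation}
b_{nj}=\frac{a_j-\lambda_nj}{\beta(n)},\qquad \lambda_n=\frac{\alpha(2n)-\alpha(n)}{n},
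\label{bnj}
\end{equation}
and put $\gamma_n=A_n-(\alpha(n)-\lambda_nn)/\beta(n)$. The norming and centring near the scale $n$ are described by
\[
B_n(u)=\frac{\beta(m)}{\beta(n)},\qquad C_n(u)=\frac{\alpha(m)-\alpha(n)-\lambda_n(m-n)}{\beta(n)},\qquad m=\lceil un\rceil .
\]

\begin{thm}\label{main} Let $\theta>0$, $a_j$, $\alpha(n)$ and $\beta(n)>0$ be arbitrary, and let $F$ be a nondegenerate law with characteristic function $\varphi$. The distributions $(\ref{Lthm})$ converge weakly to $F$ if and only if every sequence $n\to\infty$ has a subsequence along which
\[
\gamma_n\to\gamma,\qquad K_n\Ra K,\qquad B_n\to B,\qquad C_n\to C,
\]
the last two locally uniformly on $(0,\infty)$ with continuous limits, and
\begin{equation}
\exp\{i\gamma t+\Psi_K(z,t)\}=\frac{z^\theta}{\Gamma(\theta)}\int_0^\infty u^{\theta-1}\re^{-zu}\varphi\big(tB(u)\big)\re^{itC(u)}\,\rd u
\label{crit}
\end{equation}
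for all $z>0$ and $t\in\R$. In this case $B>0$, and $(\ref{crit})$ determines $(\gamma,K)$ uniquely from $\varphi$, $B$ and $C$. In particular,
\begin{equation}
\theta\int_0^\infty\re^{-zv}\widehat\mu_v(t)\,\rd v=-\frac{\partial}{\partial z}\log\int_0^\infty u^{\theta-1}\re^{-zu}\varphi\big(tB(u)\big)\re^{itC(u)}\,\rd u.
\label{inv}
\end{equation}
\end{thm}

The right-hand side of (\ref{crit}) does not involve the coefficients $a_j$. Thus $F$, $\alpha$ and $\beta$ prescribe the measures which $K_n$ has to approach. If $B_n$ and $C_n$ converge, there is at most one such measure, and the criterion takes the classical form $K_n\Ra K$, $\gamma_n\to\gamma$.

Earlier criteria assume regularity of the norming. For $\theta=1$ and slowly varying $\beta$, the problem was solved by Manstavi\v cius \cite{M11}. Results for regularly varying $\beta$ begin with his paper \cite{M96}; see also \cite{M09} and \cite[Sect. 8.5]{ABT}. They follow the number-theoretic work of Kubilius \cite{Kub}, Levin and Timofeev \cite{LT}, and Elliott \cite{E74}, \cite[Chaps. 16--18]{Ell}.

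For the normal law, Shapiro \cite{Sha} conjectured in the arithmetic setting that the Lindeberg condition is necessary. Timofeev \cite{Tim} found counterexamples, and their analogues for permutations appear in \cite{M96} and \cite{BM}. The next theorem shows that every counterexample has a rapidly growing norming.

\begin{thm}\label{normal} If the distributions $(\ref{Lthm})$ converge to the standard normal law, then exactly one of the following holds.

{\rm (I)} We have $\beta(2n)/\beta(n)\to1$, and there is a constant $\lambda$ such that $y_{nj}=(a_j-\lambda j)/\beta(n)$ satisfy, for every $\e>0$,
\begin{equation}
\begin{gathered}
\sum_{j\leq n,\ |y_{nj}|>\e}\frac1j\to0,\qquad
\theta\sum_{j\leq n,\ |y_{nj}|\leq1}\frac{y_{nj}^2}{j}\to1,\\
\theta\sum_{j\leq n,\ |y_{nj}|\leq1}\frac{y_{nj}}{j}-\frac{\alpha(n)-\lambda n}{\beta(n)}\to0 .
\end{gathered}
\label{LF}
\end{equation}

{\rm (II)} We have $\liminf\beta(2n)/\beta(n)\geq\sqrt2$, and hence $\beta(n)\geq n^{1/2-o(1)}$.

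\noindent Conversely, $(\ref{LF})$ implies convergence to the standard normal law. For every $\theta$, case {\rm (II)} occurs with $\beta(n)=\sqrt n$.
\end{thm}

\begin{cor*} Let $\alpha(n)=\theta\sum_{j\leq n}a_j/j$ and $\beta(n)^2=\theta\sum_{j\leq n}a_j^2/j$. Suppose that, for some $\delta>0$, the inequality $\beta(n)\leq n^{1/2-\delta}$ holds for arbitrarily large $n$. Then $(\ref{Lthm})$ converges to the standard normal law if and only if
\[
\frac1{\beta(n)^2}\sum_{j\leq n,\ |a_j|>\e\beta(n)}\frac{a_j^2}{j}\to0\qquad\text{for every }\e>0.
\]
\end{cor*}

Theorem \ref{main} rests on a description of the limit laws for triangular arrays. For a bounded continuous function $\Phi$ on $(0,\infty)$, write
\[
\cG\Phi(z)=\frac{z^\theta}{\Gamma(\theta)}\int_0^\infty u^{\theta-1}\re^{-zu}\Phi(u)\,\rd u,\qquad z>0.
\]
This transform determines $\Phi$. Below, $n$ may tend to infinity along any subsequence.

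\begin{thm}\label{arrays} {\rm (a)} Let $h_n=\sum_{j\leq n}a_{nj}k_j$. The laws of $h_n-\alpha_n$ under $\nt$ are tight for some $\alpha_n$ if and only if, for some $\lambda_n$, the array $b_{nj}=(a_{nj}-\lambda_nj)\mathbf 1\{j\leq n\}$ has tight measures $K_n$.

{\rm (b)} Let $b_{nj}$ be any array with $K_n\Ra K$. There are characteristic functions $\Phi_K(u,\cdot)$, $u>0$, continuous in $u$ and determined by $\cG\Phi_K(\cdot,t)=\exp\Psi_K(\cdot,t)$, such that
\[
\E_m\exp\Big\{it\Big(\sum_jb_{nj}k_j-A_n\Big)\Big\}\to\Phi_K(u,t)\qquad\text{whenever } m/n\to u.
\]
\end{thm}

Consequently, $h_n-\alpha_n$ converges to a law with characteristic function $\varphi$, degenerate or not, if and only if there are $\lambda_n$ such that $K_n$ is tight, $\gamma_n=A_n+\lambda_nn-\alpha_n$ is bounded, and $\re^{i\gamma t}\Phi_K(1,t)=\varphi(t)$ for every limit point $(\gamma,K)$. For $\theta=1$, a compactness criterion was obtained in \cite{M08} by the methods of Ruzsa \cite{Ruz}. The weak law of large numbers for $\theta\geq1$ is in \cite{KM}, and integer-valued arrays are treated in \cite{BaM}.

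The subsequences in Theorem \ref{main} cannot be dispensed with, because a limit law does not force the norming to vary regularly.

\begin{thm}\label{cauchy} Let $\theta=1$, $\alpha(0)=\beta(0)=0$, and
\[
\big(\beta(n)-\beta(n-1)-1\big)^2+\big(\alpha(n)-\alpha(n-1)\big)^2\leq1/16,\qquad n\geq1.
\]
Then there is a sequence $a_j$ for which $(\ref{Lthm})$ converges to the standard Cauchy law.
\end{thm}

One may take, for instance, $\alpha=0$ and $\beta(n)=n(1+\frac18\sin\log n)$.

Finally, we return to the integers, where the problem originated.

\begin{thm}\label{integers} Let $f$ be a real additive arithmetic function. Let $n=\log x$ be a real parameter, and let $\beta(n)\to\infty$. Theorems $\ref{main}$ and $\ref{normal}$ and the Corollary hold for the distribution of $(f(m)-\alpha(n))/\beta(n)$ over the integers $m\leq x$, with the following changes. We set $\theta=1$ and omit the rounding in $\lceil un\rceil$. The index $j$ runs over the numbers $\log p$ with $p$ prime, $a_j$ is $f(p)$, and the weight $1/j$ is replaced by $1/p$.
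\end{thm}

Thus Shapiro's conjecture holds whenever $\sum_{p\leq x}f(p)^2/p$ tends to infinity and is at most $(\log x)^{1-\delta}$ for arbitrarily large $x$. It fails if $\delta=0$ is allowed. We know of no earlier version of Theorem \ref{main} or of the dichotomy in Theorem \ref{normal} in either setting.

Several tools are borrowed. Lemma \ref{lip} uses Elliott's duality \cite[Chap. 4]{Ell} in the manner of Hildebrand \cite{Hil}. Equation (\ref{volt}) is Wirsing's integral equation; see \cite{GS}. Lemma \ref{hal} begins with the argument of Hal\'asz \cite{Hal}, and the extraction of the linear term in Lemma \ref{lin} is modelled on \cite{Ruz}. The dichotomy comes from a different source, a comparison of exponential moments given in Lemma \ref{super}.

\section{Proof of Theorem \ref{arrays}}

Implied constants may depend on $\theta$. For a sequence $f=(f_j)$ with $|f_j|=1$, put
\[
M_m(f)=\E_m\prod_jf_j^{k_j},\qquad D_n(f)=\sum_{j\leq n}\frac{|1-f_j|^2}{j},\qquad f^{\tau}=(f_j\re^{-i\tau j}).
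\]
Since $\sum_jjk_j=m$ on $\S_m$, we have $M_m(f^\tau)=\re^{-i\tau m}M_m(f)$. The cycle index formula, valid for all complex $f_j$, reads
\begin{equation}
\sum_{m\geq0}\Theta(m)M_m(f)x^m=\exp\Big\{\theta\sum_{j\geq1}\frac{f_jx^j}{j}\Big\}.
\label{gf}
\end{equation}
Recall also that $\Theta(m)\sim m^{\theta-1}/\Gamma(\theta)$.

\begin{lem}\label{lip} If $1\leq d\leq n/8$, then
\[
|M_n(f)-M_{n-d}(f)|^2\ll\frac{1+D_n(f)}{\log(n/d)}.
\]
\end{lem}

\textit{Proof}. Let $\pi_j=\theta\,\Theta(n-j)/(j\Theta(n))=\E_nk_j$. Theorem 1 of \cite{BMS} states that, for $n\geq 2$, the variance of $\sum c_jk_j$ is at most $\frac{\theta+2}{\theta+1}\sum\pi_j|c_j|^2$. Any constant would do here, so \cite{MS} also suffices. Complex $c_j$ are covered by separating real and imaginary parts. Differentiating (\ref{gf}) in $f_j$, we get
\[
\E_n\Big[(k_j-\pi_j)\prod_l f_l^{k_l}\Big]=\pi_j(f_jM_{n-j}-M_n).
\]
Multiply this by the conjugate $c_j$ of $f_jM_{n-j}-M_n$, sum over $j$, and apply Cauchy's inequality. It follows that $\sum\pi_j|c_j|^2\leq2$. As $\pi_j\gg1/j$ for $j\leq n/2$,
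\begin{equation}
\sum_{j\leq n/2}\frac{|M_{n-j}-M_n|^2}{j}\ll1+D_n(f).
\label{dual}
\end{equation}
For $2d\leq j\leq n/2$, compare both $M_n$ and $M_{n-d}$ with $M_{n-j}$. Using (\ref{dual}) at $n$ and at $n-d$, we obtain
\[
|M_n-M_{n-d}|^2\sum_{2d\leq j\leq n/2}\frac1j\ll1+D_n(f).
\]
The last sum is $\gg\log(n/d)$. \qed

\begin{lem}\label{comp} Let $f_n=(f_{nj})$ satisfy $D_{Un}(f_n)=O_U(1)$ for every $U$, and let $|\omega_n|=1$. Every sequence $n\to\infty$ has a subsequence along which
\[
\omega_nM_{\lceil un\rceil}(f_n)\to\Phi(u),\qquad \frac1n\sum_jf_{nj}\delta_{j/n}\to g(v)\,\rd v,
\]
locally uniformly on $(0,\infty)$ and vaguely, respectively. Here $\Phi$ is continuous, $|\Phi|\leq1$ and $|g|\leq1$. Moreover,
\begin{align}
\cG\Phi(z)&=\lim\ \omega_n\exp\Big\{\theta\sum_j\frac{f_{nj}-1}{j}\,\re^{-zj/n}\Big\},\label{lap}\\
\cG\Phi(z)&=\cG\Phi(1)\exp\Big\{\theta\int_0^\infty(g(v)-1)(\re^{-zv}-\re^{-v})\frac{\rd v}{v}\Big\},\label{ratio}\\
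u^\theta\Phi(u)&=\theta\int_0^ug(v)(u-v)^{\theta-1}\Phi(u-v)\,\rd v,\qquad u>0.\label{volt}
\end{align}
\end{lem}

\textit{Proof}. By Lemma \ref{lip}, the functions $u\mapsto\omega_nM_{\lceil un\rceil}(f_n)$ are asymptotically equicontinuous on compact subsets of $(0,\infty)$. The Arzel\`a--Ascoli argument and vague compactness give the subsequence. Multiply (\ref{gf}) by $\omega_n(1-x)^\theta$ and take $x=\re^{-z/n}$. The probabilities $(1-x)^\theta\Theta(m)x^m$, placed at $m/n$, converge to the gamma law, and (\ref{lap}) follows. Comparing the values at $z$ and at $1$ gives (\ref{ratio}).

By (\ref{ratio}), the function $L(z)=\int_0^\infty u^{\theta-1}\re^{-zu}\Phi(u)\,\rd u$ satisfies
\[
-L'(z)=\theta L(z)\int_0^\infty\re^{-zv}g(v)\,\rd v.
\]
This is the Laplace transform of (\ref{volt}), both sides of which are continuous. \qed

\begin{lem}\label{rigid} Let a continuous $\Phi$ and a measurable $g$, both bounded by $1$ in modulus, satisfy $(\ref{volt})$. If $|\Phi(u_0)|=1$, there is $\tau\in\R$ such that, on $(0,u_0]$,
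\[
g(v)=\re^{i\tau v}\ \text{ a.e.},\qquad \Phi(u)=\Phi(u_0)\re^{i\tau(u-u_0)}.
\]
\end{lem}

\textit{Proof}. Equation (\ref{volt}) represents $\Phi(u_0)$ as an average of the points $g(v)\Phi(u_0-v)$ of the unit disc. Hence almost all of them equal $\Phi(u_0)$. So $|\Phi|=1$ on $(0,u_0]$, and we may take $g$ continuous on $(0,u_0)$. The same argument at any $u\leq u_0$ gives $\Phi(u)=g(v)\Phi(u-v)$ for $0<v<u$. Therefore $g(v+v')=g(v)g(v')$ for $v+v'<u_0$, and the claim follows. \qed

\begin{lem}\label{hal} If $|M_n(f_n)|\to1$, then $\min_\tau D_n(f_n^\tau)\to0$.
\end{lem}

\textit{Proof}. We first show that $D=\min_\tau D_n(f^\tau)$ is bounded, where $f=f_n$. The function $\mathcal F(x)=\exp\{\theta\sum_{j\leq n}f_jx^j/j\}$ satisfies
\[
x\mathcal F'(x)=\theta\mathcal F(x)\sum_{j\leq n}f_jx^j,\qquad \max_{|x|=1}|\mathcal F(x)|\leq(\re n)^\theta\re^{-\theta D/2}.
\]
Parseval's identity gives $\sum_{m\leq n}m^2\Theta(m)^2|M_m|^2\ll n^{2\theta+1}\re^{-\theta D}$. Comparing coefficients in the differential equation, we also have
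\[
n\Theta(n)|M_n|\leq\theta\sum_{m<n}\Theta(m)|M_m|.
\]
Estimate the terms $m\leq\e n$ trivially and the others by Cauchy's inequality. For $1/n\leq\e\leq1$, this yields $|M_n|\ll\e^\theta+\e^{-1/2}\re^{-\theta D/2}$. Taking a small fixed $\e$, we see that $D=O(1)$.

Replacing $f_n$ by a suitable $f_n^\tau$, we may now assume that $D_n(f_n)=O(1)$, and also that $f_{nj}=1$ for $j>n$. Pass to a subsequence as in Lemma \ref{comp}, with $\omega_n=1$. Then $|\Phi(1)|=1$, so Lemma \ref{rigid} provides a number $\tau$. Multiply $f_{nj}$ by $\re^{-i\tau j/n}$ for $j\leq n$. This keeps $D_n$ bounded, and we apply Lemma \ref{comp} again.

Now $g=1$ a.e.\ on $(0,\infty)$ and $|\Phi(1)|=1$. By (\ref{ratio}), $\cG\Phi$ is constant, so $\Phi$ is a constant of modulus $1$. Taking absolute values in (\ref{lap}) with $z=1$, we conclude that $D_n(f_n)\to0$ for the modified sequence. Since the argument applies within every subsequence, the lemma follows. \qed

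\medskip

For real $a_1,\dots,a_n$, put
\[
N(t,\tau)=\Big(\sum_{j\leq n}\frac{|\re^{i(ta_j-\tau j)}-1|^2}{j}\Big)^{1/2}.
\]
This function is continuous, even and subadditive on $\R^2$. If $\|\tau\|$ is the distance from $\tau$ to $2\pi\Z$, then
\begin{equation}
\min\{1,n\|\tau\|\}\ll N(0,\tau)\ll n\|\tau\|.
\label{Nbound}
\end{equation}
For the lower bound, replace $1/j$ by $1/n$.

\begin{lem}\label{lin} There are absolute constants $\eta_0,c_1>0$ with the following property. If $0<\eta\leq\eta_0$, $\delta>0$, and $\min_\tau N(t,\tau)\leq\eta$ for all $0\leq t\leq\delta$, then some $\lambda\in\R$ satisfies
\[
\sum_{j\leq n}\frac{\min\{1,\delta^2(a_j-\lambda j)^2\}}{j}\leq c_1\eta^2.
\]
\end{lem}

\textit{Proof}. By scaling, assume that $\delta=1$. Choose an integer $q$ such that $N(s,0)\leq\eta$ for $|s|\leq1/q$. For $0\leq k\leq q$, choose $\tau_k$ with $N(k/q,\tau_k)\leq\eta$, taking $\tau_0=0$. Set $e_{kl}=\tau_{k+l}-\tau_k-\tau_l$ for $k+l\leq q$. Subadditivity gives
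\[
N(0,\tau_{k+1}-\tau_k)\leq3\eta,\qquad N(0,e_{kl})\leq3\eta.
\]
If $\eta_0$ is small, (\ref{Nbound}) shows that $\|\tau_{k+1}-\tau_k\|$ and $\|e_{kl}\|$ are at most some $\zeta\ll\eta/n$, with $\zeta<1$. Shift the $\tau_k$ successively by multiples of $2\pi$ so that $|\tau_{k+1}-\tau_k|\leq\zeta$. As $e_{k0}=0$ and $|e_{k,l+1}-e_{kl}|\leq2\zeta$, induction on $l$ gives $|e_{kl}|\leq\zeta$.

Let $\lambda=\tau_q$, $r_k=\tau_k-k\lambda/q$ and $r=\max|r_k|$. For $k\leq q/2$ we have $|r_{2k}-2r_k|\leq\zeta$, so $|r_k|\leq(r+\zeta)/2$. For $k>q/2$ we have $|r_k|\leq|r_{q-k}|+\zeta$, because $r_q=0$. Thus $r\leq3\zeta$. Since also $|\lambda|/q\leq\zeta$, subadditivity and (\ref{Nbound}) yield $N(t,\lambda t)\ll\eta$ for all $t\in[0,1]$. Square this and integrate, using $\int_0^1|\re^{ity}-1|^2\rd t\gg\min\{1,y^2\}$. \qed

\medskip

\textit{Proof of Theorem} \ref{arrays}. We start with (b). The measures
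\[
E_n=\frac1n\sum_j\delta_{(j/n,\,b_{nj})}\qquad\text{satisfy}\qquad vK_n=\theta\,\frac{y^2}{1+y^2}\,E_n .
\]
Hence they are tight on each strip $[0,U]\times\R$, and their first marginals tend to Lebesgue measure. Any limit point is therefore of the form $\mu_v(\rd y)\,\rd v$. The displayed relation gives (\ref{Kform}) and determines $\mu_v$ off $y=0$, hence completely. So $E_n\Ra\mu_v(\rd y)\,\rd v$. It follows that
\[
\theta\sum_j\frac{\re^{itb_{nj}}-1}{j}\,\re^{-zj/n}-itA_n\to\Psi_K(z,t),
\]
the terms with $j>Un$ being uniformly small for large $U$.

Apply Lemma \ref{comp} with $f_{nj}=\re^{itb_{nj}}$ and $\omega_n=\re^{-itA_n}$. By (\ref{lap}), every limit point $\Phi$ has the transform $\exp\Psi_K(\cdot,t)$. Hence the whole sequence converges to a function $\Phi_K(\cdot,t)$. Note for later use that
\begin{equation}
\Phi_K(\cdot,t)\ \text{ satisfies (\ref{volt}) with }\ g(v)=\widehat\mu_v(t).
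\label{voltK}
\end{equation}
By Lemma \ref{lip}, the functions $\Phi_K(\cdot,t)$, $|t|\leq1$, are equicontinuous on compact sets. Their transforms tend to $1$ as $t\to0$, so $\Phi_K(u,t)\to1$ for every $u$. By L\'evy's theorem, $\Phi_K(u,\cdot)$ is a characteristic function. This proves (b), and also the sufficiency in (a).

Suppose now that the laws of $h_n-\alpha_n$ are tight. Then $|\E_n\re^{it_nh_n}|\to1$ whenever $t_n\to0$. By Lemma \ref{hal}, for each $\eta>0$ there is $\delta\in(0,1]$ such that $\min_\tau N(t,\tau)\leq\eta$ for $0\leq t\leq\delta$ and all large $n$.

Fix $\eta_1\leq\eta_0$ with $c_1\eta_1^2\leq1/20$. Let $\delta_1$ and $\lambda_n$ correspond to it in Lemma \ref{lin}. With this $\lambda_n$, the masses of $K_n$ are bounded. Next take any $\eta<\eta_1$, with corresponding $\delta\leq\delta_1$ and $\lambda_n'$. The two estimates given by Lemma \ref{lin} imply
\[
\sum_{j\leq n}\frac{\min\{1,\delta^2(\lambda_n-\lambda_n')^2j^2\}}{j}\leq\frac15 .
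\]
As $\sum_{j\leq n}(j/n)^2/j>1/5$, we have $|\lambda_n-\lambda_n'|\leq1/(\delta n)$. Hence $|b_{nj}|>2/\delta$ implies $|a_{nj}-\lambda_n'j|>1/\delta$. The sum of $1/j$ over such $j$ is at most $c_1\eta^2$ for large $n$. Therefore $K_n$ is tight. \qed

\section{Proof of Theorem \ref{main}}

Let $X_m$ denote the variable $(h-\alpha(m))/\beta(m)$ on $\S_m$, and write
\[
\psi(u,t)=\varphi(tB(u))\,\re^{itC(u)}.
\]
Whatever $\lambda_n$ is used in the definitions of $b_{nj}$, $C_n$ and $\gamma_n$, we have on $\S_m$, $m=\lceil un\rceil$,
\begin{equation}
\sum_jb_{nj}k_j-A_n=B_n(u)X_m+C_n(u)-\gamma_n.
\label{types}
\end{equation}

\textit{Sufficiency}. Take a subsequence as in the theorem. By (\ref{crit}), the functions $\psi(\cdot,t)$ and $\re^{i\gamma t}\Phi_K(\cdot,t)$ have the same transform, so they coincide. As $B(1)=1$ and $C(1)=0$, we get $\re^{i\gamma t}\Phi_K(1,t)=\varphi(t)$. Theorem \ref{arrays}(b) and (\ref{types}) with $u=1$ show that $X_n\Ra F$ along this subsequence. Hence $X_n\Ra F$.

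\medskip

\textit{Necessity}. Assume that $X_n\Ra F$. By Theorem \ref{arrays}(a), there are $\lambda_n^*$ such that the array $(a_j-\lambda_n^*j)\mathbf 1\{j\leq n\}/\beta(n)$ has tight measures $K_n^*$. We mark the other quantities formed from this array by an asterisk too. Pass to a subsequence with $K_n^*\Ra K^*$.

Let $u_n\in(0,1]$ and $u_n\to u>0$. By Theorem \ref{arrays}(b), the variables (\ref{types}) taken at $u_n$ converge in law, and the limit depends only on $u$. Taking $u_n=1$ shows that $\gamma_n^*\to\gamma^*$. Since $F$ is nondegenerate, the convergence of types theorem shows that $B_n(u_n)$ and $C_n^*(u_n)$ have finite limits $B(u)\geq0$ and $C^*(u)$. Thus $B_n$ and $C^*_n$ converge locally uniformly on $(0,1]$, their limits are continuous, and
\begin{equation}
\psi^*(u,t)=\re^{i\gamma^*t}\Phi_{K^*}(u,t),\qquad 0<u\leq1.
\label{psi}
\end{equation}

We claim that $B>0$. Otherwise, let $u_0<1$ be its largest zero. Then $|\psi^*(u_0,t)|=1$ for every $t$. Let $u_0<u<\min\{1,2u_0\}$. By (\ref{voltK}) and Lemma \ref{rigid}, the product $\widehat\mu^*_v(t)\psi^*(u-v,t)$ equals a constant of modulus $1$ for almost all $v\in(u-u_0,u_0)$. In the average (\ref{volt}) which represents $\psi^*(u,t)$, these $v$ have total weight
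\[
\rho(u)=(u_0/u)^\theta-(1-u_0/u)^\theta .
\]
Hence $|\varphi(tB(u))|\geq2\rho(u)-1$ for all $t$. But $B(u)>0$, and $\rho(u)\to1$ as $u\downarrow u_0$. So $|\varphi|\equiv1$, a contradiction.

The claim holds for every limit point, and therefore
\begin{equation}
\beta(m)\asymp\beta(n),\qquad n/2\leq m\leq n.
\label{ORV}
\end{equation}
Fix an integer $U\geq2$. The difference
\[
C^*_{Un}(2/U)-C^*_{Un}(1/U)=(\lambda_n-\lambda^*_{Un})\,n/\beta(Un)
\]
is bounded, where $\lambda_n$ is given by (\ref{bnj}). Tightness on a strip is preserved if the array is multiplied by bounded factors or changed by $O(j/n)$. So, by (\ref{ORV}), the tightness of $K^*_{Un}$ implies that of $K_n$ on $[0,U]\times\R$. As $U$ is arbitrary, $K_n$ is tight.

Now repeat the argument leading to (\ref{psi}) with the array (\ref{bnj}), which is not truncated. Along every subsequence with $K_n\Ra K$, it gives the convergence of $\gamma_n$, $B_n$ and $C_n$, and
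\begin{equation}
\psi(u,t)=\re^{i\gamma t}\Phi_K(u,t),\qquad u>0.
\label{psi2}
\end{equation}
Applying $\cG$, we obtain (\ref{crit}). The positivity of $B$ follows from (\ref{ORV}).

\medskip

\textit{Uniqueness}. By (\ref{Kform}),
\[
-\frac{\partial}{\partial z}\Psi_K(z,t)=\theta\int_0^\infty\re^{-zv}(\widehat\mu_v(t)-1)\,\rd v.
\]
This proves (\ref{inv}), which determines $\mu_v$ for almost all $v$. The remaining part of the exponent in (\ref{crit}) is the L\'evy--Khintchine exponent of the pair $(\gamma,K_0)$, and it determines this pair. \qed

\section{Proof of Theorem \ref{normal}}

Suppose that $X_n$ converges to the standard normal law. For a limit point in Theorem \ref{main}, put $V=B^2$. By (\ref{voltK}) and (\ref{psi2}), equation (\ref{volt}) holds for all $t$ with
\begin{equation}
\Phi(u)=\exp\{itC(u)-V(u)t^2/2\},\qquad g(v)=\widehat\mu_v(t).
\label{gauss}
\end{equation}
The positivity of the measures $\mu_v$ restricts $V$ as follows.

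\begin{lem}\label{super} The function $V$ is nondecreasing, and $W=V-V(0+)$ satisfies
\[
W(u_1+u_2)\geq W(u_1)+W(u_2),\qquad u_1,u_2>0.
\]
\end{lem}

\textit{Proof}. Equation (\ref{volt}) with (\ref{gauss}) is the Fourier transform of an equality between positive measures. Integrate $\re^{sy}$, $s>0$, against both of them. With
\[
P_s(u)=u^{\theta-1}\exp\{sC(u)+s^2V(u)/2\},\qquad R_s(v)=\int\re^{sy}\mu_v(\rd y),
\]
we obtain
\begin{equation}
uP_s(u)=\theta\,(R_s*P_s)(u),
\label{conv}
\end{equation}
where $*$ is convolution on $(0,\infty)$. Hence, for bounded intervals $I,J\subset(0,\infty)$,
\begin{equation}
\theta\int_IP_s\int_JR_s\leq\int_{I+J}uP_s(u)\,\rd u.
\label{IJ}
\end{equation}
The right-hand side is finite if $I+J$ is bounded away from $0$. So $P_s$ and $R_s$ are integrable near $0$.

Let $s\to\infty$. For fixed $J$ we have $\int_JR_s\geq\re^{-O(s)}$, since the measure $\int_J\mu_v\,\rd v$ charges some bounded set. For compact $I$,
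\[
\log\int_IP_s=\Big(\max_IV+o(1)\Big)\frac{s^2}2 .
\]
Applying (\ref{IJ}) to short intervals around $u$ and $u'-u$, we see that $V(u)\leq V(u')$ for $u<u'$. Taking $I=(0,u]$ and $J=[\delta,2\delta]$ with small $\delta$, we then find that $S_u(s)=\int_0^uP_s$ satisfies
\begin{equation}
\log S_u(s)=\big(V(u)+o(1)\big)s^2/2.
\label{rate}
\end{equation}

For $\kappa>0$, define
\[
Z_\kappa(s)=1+\sum_{k\geq1}\kappa^k\int_{v_1+\cdots+v_k\leq u_1}R_s(v_1)\cdots R_s(v_k)\,\rd v_1\cdots\rd v_k,
\]
where all $v_i>0$. Fix $0<\e<u_1$. By (\ref{conv}),
\[
P_s\leq P_s\mathbf 1_{(0,\e]}+(\theta/\e)\,R_s*P_s.
\]
Iterate this $k$ times and integrate over $(0,u_1]$. For any $z>0$, the remainder is at most
\[
\re^{zu_1}\Big(\frac\theta\e\int_0^{u_1}\re^{-zv}R_s(v)\,\rd v\Big)^kS_{u_1}(s),
\]
which tends to $0$ as $k\to\infty$ if $z$ is large. Thus
\begin{equation}
S_{u_1}(s)\leq Z_{\theta/\e}(s)\,S_\e(s).
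\label{up}
\end{equation}

On the other hand, let $\kappa=\theta/(u_1+u_2)$. By (\ref{conv}), $P_s\geq\kappa^kR_s^{*k}*P_s$ on $(0,u_1+u_2]$ for every $k\geq0$. Integrating, multiplying by $2^{-k}$ and summing, we get
\begin{equation}
Z_{\kappa/2}(s)\,S_{u_2}(s)\leq2S_{u_1+u_2}(s).
\label{down}
\end{equation}

It remains to bridge the two values of the parameter. Let $p>1$, $1/p+1/p'=1$ and $c=(\theta/\e)(\kappa/2)^{-1/p}$. Jensen's inequality gives $R_{s/p}\leq R_s^{1/p}$. The $k$th simplex has volume $u_1^k/k!$, so H\"older's inequality, applied to the sum and the integrals together, yields
\[
Z_{\theta/\e}(s/p)\leq Z_{\kappa/2}(s)^{1/p}\exp\{u_1c^{p'}/p'\}.
\]
The last factor does not depend on $s$. Combining this with (\ref{rate}), (\ref{up}) and (\ref{down}), we arrive at
\[
p^{-2}\big(V(u_1)-V(\e)\big)\leq p^{-1}\big(V(u_1+u_2)-V(u_2)\big).
\]
Let $p\to1$ and $\e\to0$. \qed

\medskip

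\textit{Proof of Theorem} \ref{normal}. Put $r(n)=\beta(2n)^2/\beta(n)^2-1$. By Lemma \ref{super}, $\liminf r(n)\geq0$.

Suppose first that $r(n)\not\to0$. Then there is $c\in(0,1/2)$ such that $r(n)\geq c$ for arbitrarily large $n$. Given $\eta\in(0,1/2)$, choose an integer $L\geq1$ with
\[
2^{L-1}c/(1+2^{L-1}c)>1-\eta.
\]
Consider a limit point with $V(2)-V(1)\geq c$, and let $u\geq2^L$. Lemma \ref{super} gives
\[
W(u)\geq2^{L-1}W(2)\geq2^{L-1}c,\qquad V(2u)-V(u)\geq W(u).
\]
Moreover, $V(u)\leq1+W(u)$, since $V(0+)\leq V(1)=1$. Therefore
\[
\frac{V(2u)}{V(u)}-1\geq\frac{W(u)}{1+W(u)}>1-\eta.
\]
By the compactness in Theorem \ref{main}, there is $n_0$ such that
\[
n\geq n_0,\ \ r(n)\geq c\quad\Longrightarrow\quad r(m)\geq1-\eta\ \text{ for }\ 2^Ln\leq m\leq2^{L+1}n.
\]
As $1-\eta>c$, this implication can be iterated. Starting from one suitable $n$, we get $r(m)\geq1-\eta$ on all the intervals $[2^{kL}n,2^{k(L+1)}n]$, $k\geq1$. These cover all large $m$. Hence $\liminf r(m)\geq1$, and together with (\ref{ORV}) this gives (II).

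Suppose next that $r(n)\to0$. For every limit point, $V(2u)=V(u)$, and so $V\equiv1$ by monotonicity. By (\ref{gauss}) with $t=1$, the function $\re^{iC(u)}$ solves (\ref{volt}). Lemma \ref{rigid} shows that $C$ is affine. Our choice of $\lambda_n$ gives $C(1)=C(2)=0$, so $C\equiv0$. The pair $(\gamma,K)=(0,\delta_{(0,0)})$ satisfies (\ref{crit}) with these $B$ and $C$. By uniqueness,
\begin{equation}
B_n\to1,\qquad C_n\to0,\qquad K_n\Ra\delta_{(0,0)},\qquad\gamma_n\to0 .
\label{slow}
\end{equation}
Uniformly for $n\leq m\leq2n$,
\[
(\lambda_m-\lambda_n)\,m/\beta(n)=C_n(2m/n)-C_n(m/n)\to0.
\]
Since $\sum_{k\geq0}\beta(2^kn)/(2^kn)\ll\beta(n)/n$, it follows that $\lambda_n=\lambda+o(\beta(n)/n)$ for some constant $\lambda$. Thus $y_{nj}=b_{nj}+o(j/n)$ uniformly in $j\leq n$. The functions $y^2/(1+y^2)$ and $y/(1+y^2)$ are Lipschitz, so (\ref{slow}) gives the first relation in (\ref{LF}) together with
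\begin{equation}
\theta\sum_{j\leq n}\frac1j\,\frac{y_{nj}^2}{1+y_{nj}^2}\to1,\qquad
\theta\sum_{j\leq n}\frac1j\,\frac{y_{nj}}{1+y_{nj}^2}-\frac{\alpha(n)-\lambda n}{\beta(n)}\to0.
\label{LF2}
\end{equation}
Given that first relation, (\ref{LF2}) is equivalent to the rest of (\ref{LF}). Indeed, the corresponding sums differ by $O(\sum_{j\leq n}\min\{1,|y_{nj}|^3\}/j)=o(1)$. This proves (I).

Conversely, assume (\ref{LF}) and form $K_n$ from $y_{nj}\mathbf 1\{j\leq n\}$. Its total mass tends to $1$, and its mass on $|y|>\e$ tends to $0$. Its mass on $\{v\geq\delta,\ |y|\leq\e\}$ is $O_\delta(\e^2)$. So $K_n\Ra\delta_{(0,0)}$, and Theorem \ref{arrays}(b) with (\ref{LF2}) gives the normal limit.

For the last assertion we use a randomised form of Timofeev's example. Let $a_j=z_j\sqrt j$, where $z_1,z_2,\dots$ is a realisation of independent standard normal variables, and let $b_{nj}=a_j/\sqrt n$. Almost surely, by the strong law of large numbers, the terms $j\leq\e n$ contribute $O(\e)$ to $K_n$ and $O(\sqrt\e)$ to $A_n$. By the same law, $A_n\to0$ and $K_n\Ra K$, where $K_0=0$ and $\mu_v$ is normal with mean $0$ and variance $v$. Hence
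\[
\exp\Psi_K(z,t)=\Big(\frac{z}{z+t^2/2}\Big)^\theta,\qquad \Phi_K(u,t)=\re^{-ut^2/2}.
\]
So $h/\sqrt n$ has the standard normal limit. \qed

\medskip

\textit{Proof of the Corollary}. The Lindeberg condition implies (\ref{LF}) with $\lambda=0$. Conversely, if the limit is standard normal, the hypothesis excludes (II), so (I) holds. Then $\beta(n)=o(n)$. By (\ref{LF}), $|a_j-\lambda j|\leq\beta(n)$ for all $j\in(n/2,n]$ outside a set of weight $\sum1/j=o(1)$. If $\lambda\neq0$, this would give $\beta(n)^2=\theta\sum_{j\leq n}a_j^2/j\gg n^2$. So $\lambda=0$ and $\theta\sum_{j\leq n}y_{nj}^2/j=1$. The second relation in (\ref{LF}) now shows that the terms with $|y_{nj}|>1$ contribute $o(1)$ to this sum. The first shows the same for $\e<|y_{nj}|\leq1$. \qed

\medskip

{\bf Remark.} In the example above, $\sum_{j\leq n}a_j/j=o(\sqrt n)$ and $\sum_{j\leq n}a_j^2/j\sim n$, while the Lindeberg condition fails. Thus, for $\theta=1$, the exponent $1/2$ in the Corollary cannot be increased.

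\section{Proof of Theorem \ref{cauchy}}

We first give each cycle of length $j$ an independent random mark with characteristic function $f_j(t)$. We choose the $f_j$ so that the sum of the marks on $\S_n$ has \textit{exactly} the characteristic function $\exp\{it\alpha(n)-|t|\beta(n)\}$.

Let $t\geq0$, $\xi(n)=\beta(n)-n-i\alpha(n)$ and
\[
Q(x)=1+\sum_{m\geq1}\big(\re^{-t\xi(m)}-\re^{-t\xi(m-1)}\big)x^m .
\]
By (\ref{gf}), the required functions are
\[
f_j(t)=\re^{-jt}\big(1+j\,[x^j]\log Q(x)\big),\qquad f_j(-t)=\overline{f_j(t)}.
\]
We must check that they are characteristic functions.

Since $\xi(0)=0$ and $|\xi(m)-\xi(m-1)|\leq1/4$, we have
\[
|\xi(m)^k-\xi(m-1)^k|\leq4^{-k}\big(m^k-(m-1)^k\big).
\]
Put $q=\re^{t/4}$. As a power series in $t$ and $x$, the series $Q-1$ is majorised coefficientwise by $(q-1)x/(1-qx)$. Hence $\log Q$ is majorised by
\[
-\log\Big(1-\frac{(q-1)x}{1-qx}\Big)=\log\frac{1-qx}{1-(2q-1)x}.
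\]
So $j[x^j]\log Q$ is majorised by $(2q-1)^j-q^j$, and therefore by $q^{2j}-1$. Thus
\[
f_j(t/j)=\re^{-t}\Big(1+\sum_{k\geq1}c_{jk}\frac{t^k}{k!}\Big),\qquad |c_{jk}|\leq2^{-k}.
\]
The inverse Fourier transform of $f_j(t/j)$ equals
\[
\frac1\pi\,\Re\Big(\frac1{1+iy}+\sum_{k\geq1}\frac{c_{jk}}{(1+iy)^{k+1}}\Big).
\]
The sum over $k$ is at most $1/(1+y^2)$ in modulus. So this transform lies between $0$ and $2/(\pi(1+y^2))$, and it is a probability density because $f_j(0)=1$. Let $Y_j$, $j\geq 1$, be independent variables with these densities.

We claim that $a_j=jY_j$ has the required property almost surely. Let $\ell=n^{1/4}$. The cycles of length at most $\ell$ are negligible in both models. In the marked one,
\[
\sum_{j\leq\ell}j^{-1}\E\min\{1,j|Y_j|/n\}\ll\ell(\log n)/n\to0.
\]
In the other, almost surely $|Y_j|\leq j^2$ for large $j$, so $\E_n\sum_{j\leq\ell}|a_j|k_j\ll\ell^3=o(n)$.

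For a bounded Lipschitz function $\chi$, set
\[
T_n=\E_n\,\chi\Big(\Big(\sum_{j>\ell}a_jk_j-\alpha(n)\Big)\Big/\beta(n)\Big).
\]
Two cycles have the same length $j>\ell$ with probability at most $\sum_{j>\ell}j^{-2}\to0$. Hence the mean of $T_n$ with respect to the $Y_j$ tends to the integral of $\chi$ against the Cauchy law. A change of $Y_j$ alters $T_n$ by at most $2\sup|\chi|/j$. The bounded differences inequality \cite{McD} gives
\[
\mathbf P(|T_n-\E T_n|>\e)\leq2\exp\{-c\e^2n^{1/4}\}
\]
with $c=c(\chi)>0$. Apply the Borel--Cantelli lemma to a countable convergence-determining family of functions $\chi$. \qed

\section{Proof of Theorem \ref{integers}}

Sections 2--4 used the permutation model only through Lemmas \ref{lip}, \ref{comp} and \ref{hal}, the bounds (\ref{Nbound}), the identity $\sum jk_j=m$, and the asymptotics of sums with weight $1/j$. These asymptotics hold for primes by the formulas of Mertens. The weights $1/n$ in Lemma \ref{comp} and in $E_n$ become $(\log p)/(pn)$. We verify the analogues of the other ingredients.

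For a multiplicative function $G$ with $|G|=1$, put
\[
M_n(G)=\re^{-n}\sum_{m\leq\re^n}G(m),\qquad D_n(G)=\sum_{p\leq\re^n}\frac{|1-G(p)|^2}{p},
\]
and $G^\tau(m)=G(m)m^{-i\tau}$. We need only sequences $G_n$ such that
\begin{equation}
G_n(p^k)\to1\quad\text{for every fixed prime power } p^k.
\label{pk}
\end{equation}

\textit{The linear term}. Suppose that the measures formed from $(f(p)-\lambda_n\log p)/\beta(n)$, $p\leq\re^n$, have bounded mass. Then $\lambda_n=o(\beta(n))$. Otherwise, along a subsequence, every fixed prime would contribute $\gg1/p$ to the mass, and $\sum1/p$ diverges.

Consequently, (\ref{pk}) holds for $\exp\{it(f(m)-\lambda_n\log m)/\beta(n)\}$, the function to which Lemma \ref{comp} is applied in Theorem \ref{arrays}(b). Also, for a random $m\leq\re^{un}$, the difference $\log m-un$ is bounded in probability. So (\ref{types}) holds up to a term tending to $0$ in probability, which is enough. In Theorem \ref{arrays}(a), Lemma \ref{hal} is applied to $\exp\{it_nf(m)/\beta(n)\}$, which satisfies (\ref{pk}) as well.

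\medskip

\textit{Lemma} \ref{lip}. The dual Tur\'an--Kubilius inequality \cite[Chap. 4]{Ell} states that
\[
\sum_{p\leq x}p\,\Big|\sum_{m\leq x,\ p\mid m}c_m-\frac1p\sum_{m\leq x}c_m\Big|^2\ll x\sum_{m\leq x}|c_m|^2 .
\]
For $c_m=G(m)$ and $x=\re^n$, the first inner sum is $G(p)(x/p)M_{n-\log p}+O(x/p^2)$. Hence
\[
\sum_{p\leq\re^n}\frac{|M_{n-\log p}-M_n|^2}{p}\ll1+D_n(G).
\]
Let $s_0\leq s\leq n/2$, where $s_0$ is a large constant. By the prime number theorem, the primes with $s\leq\log p\leq s+1/s$ have $\sum1/p\asymp s^{-2}$. For these primes, trivially, $M_{n-s}-M_{n-\log p}\ll1/s$. Averaging over them and integrating in $s$, we get
\[
\int_{s_0}^{n/2}|M_{n-s}-M_n|^2\,\frac{\rd s}{s}\ll1+D_n(G).
\]
This replaces (\ref{dual}). As before, it gives
\begin{equation}
|M_n-M_{n-d}|^2\ll\frac{1+D_n(G)}{\log(n/(d+s_0))},\qquad 0\leq d\leq n/8-s_0 .
\label{lipN}
\end{equation}

\textit{Lemma} \ref{comp}. Given (\ref{lipN}), only (\ref{lap}) needs a new proof. With $s=1+z/n$, partial summation yields
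\[
\frac1{\zeta(s)}\sum_{m\geq1}\frac{G_n(m)}{m^s}=(1+o(1))\,z\int_0^\infty M_{un}(G_n)\re^{-zu}\,\rd u.
\]
The $p$th Euler factor on the left, divided by $\exp\{(G_n(p)-1)p^{-s}\}$, is $1+O(p^{-2})$. By (\ref{pk}), this quotient tends to $1$ for fixed $p$. So the left-hand side is
\[
(1+o(1))\exp\Big\{\sum_p\frac{G_n(p)-1}{p}\,\re^{-z(\log p)/n}\Big\},
\]
as required.

\medskip

\textit{Lemma} \ref{hal}. We use the following consequence of the quantitative form of Hal\'asz's theorem \cite[Chap. III.4]{Ten}. There is an absolute $T$ such that, if $n$ is large and $|M_n(G)|\geq1/2$, then $D_n(G^\tau)\leq T$ for some $|\tau|\leq T$. By (\ref{lipN}) for $G^\tau$ and partial summation,
\[
M_n(G)=\frac{\re^{i\tau n}}{1+i\tau}\,M_n(G^\tau)+o(1).
\]
Hence $|M_n(G_n)|\to1$ forces $\tau=\tau_n\to0$ and $|M_n(G_n^{\tau_n})|\to1$. In particular, $G_n^{\tau_n}$ still satisfies (\ref{pk}). The rest of the proof of Lemma \ref{hal} is unchanged, since multiplying $G$ by $m^{-i\tau/n}$ multiplies $M_{un}$ by $\re^{-i\tau u}$ up to $o(1)$. We obtain the lemma with the minimum taken over $|\tau|\leq1/4$.

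\medskip

\textit{The bounds} (\ref{Nbound}). Now $N(0,\tau)^2=\sum_{p\leq\re^n}|p^{i\tau}-1|^2/p\ll n^2\tau^2$. For $|\tau|\leq1$ and large $n$, the prime number theorem and partial summation give
\[
N(0,\tau)^2\geq\frac1n\sum_{p\leq\re^n}\frac{\log p}{p}\,|p^{i\tau}-1|^2
=\frac1n\int_0^n|\re^{i\tau s}-1|^2\rd s+O\Big(\frac{\tau^2}n\Big)\gg\min\{1,n^2\tau^2\}.
\]
In Lemma \ref{lin} we take all $|\tau_k|\leq1/4$. Its proof then applies with $|\cdot|$ in place of $\|\cdot\|$, and no shifts by $2\pi$ are needed.

With these replacements, the proofs of Theorems \ref{arrays}, \ref{main} and \ref{normal} and of the Corollary go through for $f$. In the example of Section 4, take $f(p)=z_p\sqrt{\log p}$. \qed

\medskip

{\bf Concluding remark.} Theorem \ref{main} decides the convergence for every given $F$, $\alpha$ and $\beta$. It does not list the normings which some additive function can realise for a given $F$. For this, the function $\widehat\mu_v$ defined by (\ref{inv}) has to be positive definite. Theorem \ref{cauchy} shows that this requirement is flexible for the Cauchy law. For the normal law, Lemma \ref{super} gives a necessary condition on $B$, but we do not have a full description of the functions $B$ which occur in case (II).

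\begin{thebibliography}{99}

\bibitem{ABT} Arratia,~R., Barbour,~A.\,D., and Tavar\'e,~S. (2003) {\em Logarithmic Combinatorial Structures: a Probabilistic Approach}. EMS Publishing House, Z\"urich.

\bibitem{BM} Babu,~G.\,J., and Manstavi\v cius,~E. (1999) Brownian motion for random permutations. {\em Sankhy\=a Ser. A} {\bf 61} 312--327.

\bibitem{BaM} Bak\v sajeva,~T., and Manstavi\v cius,~E. (2014) On statistics of permutations chosen from the Ewens distribution. {\em Combin. Probab. Comput.} {\bf 23} 889--913; arXiv:1303.4540.

\bibitem{BMS} Baron\.enas,~\v Z., Manstavi\v cius,~E., and \v Sapokait\.e,~P. (2020) A sharp inequality for the variance with respect to the Ewens Sampling Formula. arXiv:2003.05975.

\bibitem{E74} Elliott,~P.\,D.\,T.\,A. (1974) On the limiting distribution of additive arithmetic functions. {\em Acta Math.} {\bf 132} 53--75.

\bibitem{Ell} Elliott,~P.\,D.\,T.\,A. (1979/80) {\em Probabilistic Number Theory}, I, II. Springer, New York.

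\bibitem{GS} Granville,~A., and Soundararajan,~K. (2001) The spectrum of multiplicative functions. {\em Ann. of Math.} {\bf 153} 407--470.

\bibitem{Hal} Hal\'asz,~G. (1968) \"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen. {\em Acta Math. Acad. Sci. Hungar.} {\bf 19} 365--403.

\bibitem{Hil} Hildebrand,~A. (1986) On Wirsing's mean value theorem for multiplicative functions. {\em Bull. London Math. Soc.} {\bf 18} 147--152.

\bibitem{KM} Kargina,~T., and Manstavi\v cius,~E. (2013) The law of large numbers with respect to Ewens probability. {\em Annales Univ. Sci. Budapest., Sect. Comp.} {\bf 39} 227--238.

\bibitem{Kub} Kubilius,~J. (1964) {\em Probabilistic Methods in the Theory of Numbers}. Amer. Math. Soc., Providence.

\bibitem{LT} Levin,~B.\,V., and Timofeev,~N.\,M. (1973) Distribution of values of additive functions (Russian). {\em Uspekhi Mat. Nauk} {\bf 28}(1) 243--244.

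\bibitem{M96} Manstavi\v cius,~E. (1996) Additive and multiplicative functions on random permutations. {\em Lith. Math. J.} {\bf 36} 400--408.

\bibitem{M08} Manstavi\v cius,~E. (2008) Asymptotic value distribution of additive functions defined on the symmetric group. {\em Ramanujan J.} {\bf 17} 259--280.

\bibitem{M09} Manstavi\v cius,~E. (2009) An analytic method in probabilistic combinatorics. {\em Osaka J. Math.} {\bf 46} 273--290.

\bibitem{M11} Manstavi\v cius,~E. (2011) A limit theorem for additive functions defined on the symmetric group. {\em Lith. Math. J.} {\bf 51} 220--232.

\bibitem{MS} Manstavi\v cius,~E., and Stepanauskas,~V. (2014) On variance of an additive function with respect to a generalized Ewens probability. {\em Discrete Math. Theor. Comput. Sci. Proc.} {\bf BA} 301--311.

\bibitem{McD} McDiarmid,~C. (1989) On the method of bounded differences. In: {\em Surveys in Combinatorics, 1989}, Cambridge University Press, 148--188.

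\bibitem{Ruz} Ruzsa,~I.\,Z. (1980) On the concentration of additive functions. {\em Acta Math. Acad. Sci. Hungar.} {\bf 36} 215--232.

\bibitem{Sha} Shapiro,~H.\,N. (1956) Distribution functions of additive arithmetic functions. {\em Proc. Nat. Acad. Sci. U.S.A.} {\bf 42} 426--430.

\bibitem{Ten} Tenenbaum,~G. (2015) {\em Introduction to Analytic and Probabilistic Number Theory}, 3rd ed. Amer. Math. Soc., Providence.

\bibitem{Tim} Timofeev,~N.\,M. (1985) Stable limit laws for additive arithmetic functions. {\em Mat. Zametki} {\bf 37} 465--473; translation in {\em Math. Notes} {\bf 37} 259--263.

\end{thebibliography}
\end{document}
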